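\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\title{On the number of edges in twin-free saturated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $K_{r+1}$-\emph{saturated} if it is maximal $K_{r+1}$-free, and it is \emph{twin-free} if no two of its vertices have the same neighborhood. Tyomkyn and Uzzell showed that the largest $n$-vertex graph with both properties has $t_r(n)-\Theta(n\log n)$ edges, where $t_r(n)$ is the Tur\'an number. We determine the constant for every $r\ge2$. The maximum is $t_r(n)-n\log_{\beta}n+O(n)$, where $\beta=2$ for $r=2$, $\beta=\sqrt6$ for $r=3$, and $\beta=r-1$ for $r\ge4$. More generally, we find, up to a constant factor, the largest set of twins guaranteed in a saturated graph with a given lower bound on its size.
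\end{abstract}

\section{Introduction}
For a set $U$ of vertices in a graph, $N(U)$ is the set of their common neighbors. We write $U+x$ for $U\cup\{x\}$, and logarithms without a subscript have base $2$. Throughout, $r\ge 2$ is fixed, and implicit constants depend only on $r$.

Tur\'an~\cite{Tu} proved that an $n$-vertex $K_{r+1}$-free graph has at most $t_r(n)$ edges, the size of the balanced complete $r$-partite graph. Brouwer~\cite{Br} showed that for $n\ge 2r+1$ such a graph is $r$-partite as soon as it has $t_r(n)-\lfloor n/r\rfloor+2$ edges. F\"uredi~\cite{Fu} proved that an $n$-vertex $K_{r+1}$-free graph with $t_r(n)-D$ edges can always be made $r$-partite by deleting at most $D$ edges.

More can be said when the graph is $K_{r+1}$-\emph{saturated}, that is, when it is $K_{r+1}$-free but adding any new edge creates a $K_{r+1}$. Above Brouwer's bound, a saturated graph is complete $r$-partite, so its vertices have at most $r$ different neighborhoods. Popielarz, Sahasrabudhe and Snyder~\cite{PSS} showed that $t_r(n)-o(n^{1+1/r})$ edges still force a complete $r$-partite subgraph on $(1-o(1))n$ vertices. The remaining vertices, however, may tell all the others apart.

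Two vertices are \emph{twins} if they have the same neighborhood, and a graph without twins is \emph{twin-free}. Denote by $g_r(n)$ the maximum number of edges in a twin-free $K_{r+1}$-saturated graph on $n$ vertices. Tyomkyn and Uzzell~\cite{TU} studied how much symmetry a dense saturated graph must have. They proved that $g_r(n)\le t_r(n)-cn\log n$ for some $c=c(r)>0$ and all large $n$, and they gave examples showing that $n\log n$ is the right order of magnitude. Their work leaves the following problem open.

\begin{problem}\label{prob}
Determine $t_r(n)-g_r(n)$ asymptotically.
\end{problem}

We solve this problem for every $r$, with a linear error term. The answer takes a different form for $r=2$, for $r=3$ and for $r\ge4$. Let
$$\beta=\beta(r)=\begin{cases}2&\text{if }r=2,\\ \sqrt6&\text{if }r=3,\\ r-1&\text{if }r\ge4.\end{cases}$$

\begin{theorem}\label{main}
For every $r\ge2$ and all sufficiently large $n$,
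$$g_r(n)=t_r(n)-n\log_\beta n+O(n).$$
\end{theorem}

This is a special case of a bound that applies to all saturated graphs. For a vertex $v$, let $s(v)$ be the number of vertices, $v$ included, whose neighborhood is $N(v)$.

\begin{theorem}\label{general}
Every $K_{r+1}$-saturated graph $G$ on $n$ vertices satisfies
$$e(G)\le t_r(n)-\sum_{v\in V(G)}\log_\beta\frac{n}{s(v)}+O(n).$$
Conversely, for large $n$ and every integer $1\le s\le n$, there is such a graph with $s(v)\le s$ for all $v$ and with at least $t_r(n)-n\log_\beta(n/s)-O(n)$ edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
A graph is twin-free exactly when $s(v)=1$ for all $v$. Hence the first part of Theorem~\ref{general} gives the upper bound, and the second part with $s=1$ gives the lower bound.
\end{proof}

\noindent\textbf{Remark:} (i) By Theorem~\ref{general}, every $K_{r+1}$-saturated graph with at least $t_r(n)-dn$ edges has $\Omega(\beta^{-d}n)$ vertices with the same neighborhood. This is sharp up to a constant factor, uniformly for $0\le d\le\log_\beta n$.

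\medskip

\noindent (ii) Using logarithmically many special vertices to distinguish all the others is an idea from the examples in~\cite{TU}. Our upper bound views the non-neighbors of a typical vertex as a minimal transversal of a hypergraph. Counting transversals by branching on an uncovered edge is classical, see Erd\H{o}s and Lov\'asz~\cite{EL}, and here it gives the base $r$. We reach $\beta$ by treating the hypergraphs of all $r$ parts together. The fact that small minimal transversals lie in a small common set, which we need in Lemma~\ref{typical}, appears in Damaschke~\cite{Da}. The weights used for $r=4$ are in the spirit of the measure and conquer method~\cite{FGK}.

\medskip

Section~\ref{lower} describes the graphs that give the second part of Theorem~\ref{general}. The first part is proved in Section~\ref{upper}. In both sections $n$ is assumed to be large.

\section{Lower bound constructions}\label{lower}
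Fix $1\le s\le n$. Let $b=2$ if $r=2$, $b=6$ if $r=3$, and $b=r-1$ if $r\ge4$, and put $m=\max\{2,\lceil\log_b(n/s)\rceil\}$. We build an $n$-vertex $K_{r+1}$-free graph $F$ with $O(m)$ \emph{special} vertices. The other vertices are \emph{ordinary}, and they induce a balanced complete $r$-partite graph with parts $V_1,\dots,V_r$, indexed modulo $r$. The vertices of $V_i$ have \emph{type} $i$.

Each vertex of $V_i$ is labeled by a word of length $m$ over an alphabet of size $b$. We require that no word is used more than $s$ times in $V_i$, and that in any two positions every pair of letters occurs in some label from $V_i$. This is possible, since $sb^m\ge n$ and the second requirement can be met with $O(m^2)$ words. The only edges at special vertices are those listed below.

\medskip

\noindent\textbf{Construction for $r=2$:} The alphabet is $\{1,2\}$. For each $i$ and each $1\le\ell\le m$, add an edge $x_1x_2$ on two new vertices of type $i$. A vertex of $V_{i+1}$ whose $\ell$-th letter is $p$ is joined to $x_p$.

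A triangle would contain two vertices of the same type, hence one of the edges $x_1x_2$. The ends of such an edge have no common neighbor, so $F$ is $K_3$-free.

\medskip

\noindent\textbf{Construction for $r=3$:} The alphabet is $\{1,2\}\times\{1,2,3\}$. For each $i$ and each $1\le\ell\le m$, add a triangle $x_1x_2x_3$ on new vertices, where $x_1,x_2$ have type $i$ and $x_3$ has type $i+1$. Join $x_3$ to all of $V_i$. A vertex whose $\ell$-th letter is $(p,q)$ is joined to $x_p$ if it lies in $V_{i+1}$, and to the two vertices of the triangle other than $x_q$ if it lies in $V_{i+2}$.

A $K_4$ would contain one of the edges $x_1x_2$. The common neighborhood of $x_1$ and $x_2$ consists of $x_3$ and its non-neighbors in $V_{i+2}$. This set is independent, so $F$ is $K_4$-free.

\medskip

\noindent\textbf{Construction for $r\ge4$:} The alphabet for $V_i$ is $\{1,\dots,r\}\setminus\{i\}$. For each $i$ and each $1\le\ell\le m$, add a clique $Q_{i,\ell}$ on $r-1$ new vertices, one of each type $j\ne i$. Its vertex of type $j$ is joined to all of $V_h$ for each $h\notin\{i,j\}$, and to the vertices of $V_i$ whose $\ell$-th letter is not $j$. Finally, for each $i$ add a vertex $w_i$, without a type, and join it to $V_i\cup Q_{i,1}\cup\dots\cup Q_{i,m}$.

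Without the vertices $w_i$ the graph is $r$-partite. Each vertex of $V_i$ misses a vertex of every $Q_{i,\ell}$, so $N(w_i)$ contains no $K_r$. Thus $F$ is $K_{r+1}$-free.

\medskip

We claim that, in all three cases, adding a missing edge $vx$ with $v$ ordinary creates a $K_{r+1}$. If $x$ has the type of $v$, then take $v$, $x$ and a neighbor of $x$ in each of the other $r-1$ parts. If $x$ has a different type, then take $v$ and the special edge, triangle or clique $Q_{i,\ell}+w_i$ that contains $x$. The only exception is $r=3$ with $v\in V_{i+1}$, where we take $v,x_1,x_2$ and a common neighbor of $x_1$ and $x_2$ in $V_{i+2}$. Lastly, if $x=w_i$ and $v\in V_j$, then take $v$, $w_i$, a vertex of $V_i$ with first letter $j$, and the $r-2$ vertices of $Q_{i,1}$ whose type is not $j$.

Extend $F$ to a $K_{r+1}$-saturated graph $G$. By the claim, all new edges join special vertices. Ordinary vertices are therefore twins only if they have the same part and the same label. By the requirement on pairs of positions, the ordinary neighbors of a special vertex distinguish it from every other vertex. Hence $s(v)\le s$ for all $v$.

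The types have sizes differing by at most one. An ordinary vertex misses exactly $m$ vertices of other types if $r\ne3$, and exactly $2m$ if $r=3$. In either case this is $\log_\beta(n/s)+O(1)$. Only $O(n)$ pairs contain some $w_i$ or consist of two special vertices, so $e(G)\ge t_r(n)-n\log_\beta(n/s)-O(n)$.

\section{Proof of Theorem~\ref{general}}\label{upper}
Let $G$ be a $K_{r+1}$-saturated graph on an $n$-set $V$, and let $D=t_r(n)-e(G)$. As $\beta\ge2$, we may assume that $D\le n\log n$. Fix a partition $V=V_1\cup\dots\cup V_r$ with the maximum number of edges between different parts. Call an edge \emph{inner} if it lies inside a part, and call a non-adjacent pair \emph{missing} if its vertices lie in different parts.

By F\"uredi's theorem there are at most $D$ inner edges. The number of missing pairs is at most $D$ plus the number of inner edges, so it is at most $2D$. Also $\sum_{i<j}|V_i||V_j|\ge t_r(n)-2D$, which gives $|V_i|=n/r+O(\sqrt{n\log n})$. We say that a non-empty clique $Q$ is \emph{thin in} $V_i$ if $|N(Q)\cap V_i|<n^{2/3}$. We begin by showing that every clique is thin in many parts.

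\begin{lemma}\label{thin}
(i) Every clique on $k$ vertices is thin in at least $k$ parts.\\
(ii) There are $O(n^{2/3}\log n)$ inner edges.
\end{lemma}
\begin{proof}
(i) Suppose that a clique $Q$ on $k\le r$ vertices has at least $n^{2/3}$ common neighbors in each of $r-k+1$ parts. From each of these parts pick one common neighbor, uniformly and independently. The probability that two of the chosen vertices are non-adjacent is at most $2D/n^{4/3}<1$. So some choice extends $Q$ to a $K_{r+1}$, a contradiction.

\noindent (ii) By (i), each vertex has fewer than $n^{2/3}$ neighbors in some part. By the choice of the partition, the same holds in its own part. Take a maximum family of vertex-disjoint inner edges, say of size $\nu$. Each of them is thin in some part not containing it, so its ends are incident to at least $n/(2r)$ missing pairs. Each missing pair is counted at most twice, hence $\nu\le 8rD/n=O(\log n)$. The $2\nu$ vertices of the family meet every inner edge, and so there are at most $2\nu n^{2/3}$ inner edges.
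\end{proof}

Let $\cH_i$ be the family of cliques of $G-V_i$ that are thin in $V_i$. Its members have at most $r$ vertices, and it contains every copy of $K_r$ in $G-V_i$. A \emph{transversal} of a family is a set meeting all of its members. The word \emph{minimal} always refers to inclusion. For $v\in V_i$, let $M(v)$ be the set of non-neighbors of $v$ outside $V_i$.

The following lemma is the only place where we use that $G$ is saturated.

\begin{lemma}\label{typical}
There are sets $U_i\subseteq V_i$ with $|V_i\setminus U_i|=O(n/\log n)$ such that\\
(i) for every $v\in U_i$, we have $N(v)=V\setminus(V_i\cup M(v))$ and $M(v)$ is a minimal transversal of $\cH_i$, and\\
(ii) $\sum_{i}\sum_{v\in U_i}|M(v)|\le D+O(n)$.
\end{lemma}
\begin{proof}
We use Bollob\'as' set-pair theorem~\cite{Bo}: if $|A_p|\le r$ and $|B_p|\le L$ for $1\le p\le k$, and $A_p\cap B_q=\emptyset$ exactly when $p=q$, then $k\le\binom{L+r}{r}$.

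Let $L=\lfloor\log^2n\rfloor$. Choose a minimal subfamily $\cK_i\subseteq\cH_i$ with the property that every transversal of $\cK_i$ of size at most $L$ is a transversal of $\cH_i$. For each $Q\in\cK_i$, minimality provides a set of size at most $L$ that avoids $Q$ and meets all other members of $\cK_i$. Hence $|\cK_i|\le\binom{L+r}{r}$. Let $Y$ be the union of all members of $\cK_1,\dots,\cK_r$, so that $|Y|=O(L^r)$.

Obtain $U_i$ from $V_i$ by removing the vertices of $Y$, the ends of inner edges, the vertices of $N(Q)$ for all $Q\in\cK_i$, and the vertices $v$ with $|M(v)|>L$. The first three kinds account for $O(L^rn^{2/3})$ vertices, and the last for at most $4D/L=O(n/\log n)$.

\noindent (i) Let $v\in U_i$. It lies in no inner edge, which gives the formula for $N(v)$. The set $M(v)$ is a transversal of $\cK_i$ of size at most $L$, so it is a transversal of $\cH_i$. Let $x\in M(v)$. Since $G$ is saturated, $N(v)\cap N(x)$ contains a $K_{r-1}$. Together with $x$, it forms a member of $\cH_i$ that meets $M(v)$ only in $x$. Thus $M(v)$ is minimal.

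\noindent (ii) For $v\in U_i$, the set $M(v)\cap Y$ is a transversal of $\cK_i$, hence of $\cH_i$. So $M(v)\subseteq Y$ by (i). As $Y$ avoids every $U_i$, the sum counts each missing pair at most once. By Lemma~\ref{thin}(ii), there are at most $D+O(n)$ missing pairs.
\end{proof}

It remains to count minimal transversals. For $b>0$ and disjoint sets $I,J\subseteq V\setminus V_i$, define
$$Z_{i,b}(I,J)=\sum_M b^{-|M\setminus I|},$$
where $M$ runs over the minimal transversals of $\cH_i$ that contain $I$ and avoid $J$. Our goal is to prove that $\prod_iZ_{i,\beta}(\emptyset,\emptyset)\le1$. The vertices outside $V_i\cup I\cup J$ are called \emph{undecided}. For every undecided vertex $x$,
\begin{equation}\label{vertex}
Z_{i,b}(I,J)=\frac1b\,Z_{i,b}(I+x,J)+Z_{i,b}(I,J+x),
\end{equation}
and for every $Q\in\cH_i$ disjoint from $I$,
\begin{equation}\label{edge}
Z_{i,b}(I,J)\le\frac1b\sum_{x\in Q\setminus J}Z_{i,b}(I+x,J).
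\end{equation}

\begin{lemma}\label{branch}
Let $b$ be a positive integer and $B\subseteq V\setminus V_i$. If every minimal member of $\cH_i$ disjoint from $I$ has at most $b$ vertices outside $J\cup B$, then
$$Z_{i,b}(I,J)\le\left(1+\frac1b\right)^{|B|}.$$
\end{lemma}
\begin{proof}
We use induction on the number of undecided vertices. If some $x\in B$ is undecided, then apply~\eqref{vertex} and bound both terms by induction, using $B\setminus\{x\}$. Otherwise $B\subseteq I\cup J$, and the hypothesis also holds for $B=\emptyset$. If $I$ is a transversal, then no minimal transversal other than $I$ contains it, so $Z_{i,b}(I,J)\le1$. If it is not, apply~\eqref{edge} to a minimal member disjoint from $I$. The sum has at most $b$ terms, and each is at most $1$ by induction.
\end{proof}

Call a sequence $(C_1,\dots,C_r)$ with $C_i\subseteq V\setminus V_i$ \emph{complete} if each $C_i$ meets all two-element members of $\cH_i$. For the next two lemmas we fix a complete sequence, and put
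$$a=\sum_i|C_i|\qquad\text{and}\qquad B_i=\Big(\bigcup_{j\ne i}C_j\Big)\setminus V_i.$$
A vertex of $C_j$ lies in a part $V_h$ with $h\ne j$, and its membership in $C_j$ puts it in $B_i$ only for $i\notin\{j,h\}$. Hence $\sum_i|B_i|\le(r-2)a$. For $r\ge3$ we also have the following.
\begin{itemize}
\item[$(*)$] If $Q$ is a minimal member of $\cH_i$ with $r$ vertices, then $Q$ contains an inner edge, and every inner edge in $Q$ meets $B_i$.
\end{itemize}
Indeed, $Q$ lies in $r-1$ parts, so it contains an inner edge. By Lemma~\ref{thin}(i), any such edge is thin in a part $V_j$ not containing it, and $j\ne i$ by the minimality of $Q$. The edge therefore belongs to $\cH_j$ and meets $C_j$.

These observations are enough for all values of $r$ but one.

\begin{lemma}\label{not4}
If $r\ne4$, then $\prod_iZ_{i,\beta}(C_i,\emptyset)\le(\beta/2)^a$.
\end{lemma}
\begin{proof}
Lemma~\ref{branch} with $b=r$ and $B=\emptyset$ gives $Z_{i,r}(C_i,\emptyset)\le1$, which settles $r=2$. For $r\ge3$, by $(*)$ we may also take $b=r-1$ and $B=B_i$. This yields
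\begin{equation}\label{crude}
\prod_iZ_{i,r-1}(C_i,\emptyset)\le\left(\frac{r}{r-1}\right)^{(r-2)a}.
\end{equation}
If $r\ge5$, then $\left(\frac r{r-1}\right)^{r-2}\le\frac{r-1}2$, as required. Indeed, the left hand side is $\frac{125}{64}$ for $r=5$, it is $\frac{1296}{625}$ for $r=6$, and it is always less than $3$. If $r=3$, then the Cauchy--Schwarz inequality and~\eqref{crude} give
$$\prod_iZ_{i,\sqrt6}(C_i,\emptyset)\le\prod_i\sqrt{Z_{i,2}(C_i,\emptyset)\,Z_{i,3}(C_i,\emptyset)}\le\left(\frac32\right)^{a/2}=\left(\frac{\sqrt6}{2}\right)^a.$$
\end{proof}

For $r=4$, inequality~\eqref{crude} gives $(16/9)^a$, while we need $(3/2)^a$. We gain the difference from the thin triangles.

\begin{lemma}\label{four}
If $r=4$, then $\prod_iZ_{i,3}(C_i,\emptyset)\le(3/2)^a$.
\end{lemma}
\begin{proof}
Write $Z_i=Z_{i,3}$, and let $\lambda=\frac{11}9$ and $\mu=\frac98$. A \emph{state} consists of disjoint sets $I_i,J_i\subseteq V\setminus V_i$ with $C_i\subseteq I_i$, for $1\le i\le4$. Given a state, define
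$$u_j(x)=\begin{cases}\lambda&\text{if }x\in C_j,\\ \mu&\text{if }x\in I_j\setminus C_j,\\ 1&\text{otherwise,}\end{cases}\qquad
\omega_i(x)=\prod_{j\ne i}u_j(x),\qquad
\Phi=\prod_i\ \prod_{x\notin V_i\cup I_i\cup J_i}\omega_i(x).$$
For the state with $I_i=C_i$ and $J_i=\emptyset$ we have $\Phi\le\lambda^{2a}\le(3/2)^a$. So it suffices to show that $\prod_iZ_i(I_i,J_i)\le\Phi$ for every state. We use induction on the total number of undecided vertices.

\medskip

\noindent\textbf{Case 1:} For some $k$, a triangle $T\in\cH_k$ meets $B_k$ and avoids $I_k$.

Adding an undecided vertex $x\in V_h$ to $I_k$ multiplies $\Phi$ by at most $\mu^2$, since $u_k(x)$ occurs only in the factors with $i\notin\{k,h\}$. If $T$ meets $J_k$, then~\eqref{edge} and induction give the bound $\frac23\mu^2\Phi\le\Phi$.

Otherwise write $T=\{c,x,y\}$ with $c\in B_k$, say $c\in C_j\cap V_h$, where $j,h,k$ are distinct. By~\eqref{vertex} and~\eqref{edge},
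$$Z_k(I_k,J_k)\le\frac13\Big(Z_k(I_k+c,J_k)+Z_k(I_k+x,J_k+c)+Z_k(I_k+y,J_k+c)\Big).$$
In each of the three new states, $\Phi$ loses the factor $\omega_k(c)\ge\lambda$. In the first it gains at most one factor $\mu$, because $c$ already lies in $I_j$. By induction,
$$\prod_iZ_i(I_i,J_i)\le\frac{\mu+2\mu^2}{3\lambda}\,\Phi=\frac{351}{352}\,\Phi.$$

\noindent\textbf{Case 2:} For every $k$, each triangle in $\cH_k$ that meets $B_k$ also meets $I_k$.

From here on, the weights $\omega_i$ are those of the present state and do not change. Fix $i$. We claim that every minimal member $Q$ of $\cH_i$ with four vertices contains
\begin{itemize}
\item[(a)] a vertex $c$ with $\omega_i(c)\ge\lambda\mu$, or
\item[(b)] distinct vertices $c,x$ with $\omega_i(c)\ge\lambda$ and $\omega_i(x)\ge\mu$.
\end{itemize}
If $|Q\cap B_i|\ge2$, then (b) holds. Otherwise $(*)$ shows that $Q\cap B_i$ is a single vertex $c$, which lies in all inner edges of $Q$. Say $c\in C_j\cap V_h$, where $i,j,h$ are distinct, and let $k$ be the fourth index. Then $Q$ has two vertices in $V_h$ and one in each of $V_j$ and $V_k$. The triangle $T=Q\setminus V_k$ is not thin in $V_i$, as $Q$ is minimal. By Lemma~\ref{thin}(i) it is thin in the other three parts, so $T\in\cH_k$. Since $c\in T\cap B_k$, the triangle contains a vertex $x\in I_k$. Now $u_j(c)=\lambda$ and $u_k(x)\ge\mu$, so (a) holds if $x=c$, and (b) holds if $x\ne c$.

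Next we show that for all disjoint $I,J\subseteq V\setminus V_i$,
$$Z_i(I,J)\le W(I,J):=\prod_{x\notin V_i\cup I\cup J}\omega_i(x),$$
by a separate induction on the number of undecided vertices. If every minimal four-element member of $\cH_i$ meets $I\cup J$, then $Z_i(I,J)\le1$ by Lemma~\ref{branch}. Otherwise, take such a member $Q$ with all its vertices undecided. If (a) holds, then~\eqref{vertex} applied to $c$ gives
$$Z_i(I,J)\le\frac{4}{3\lambda\mu}\,W(I,J)=\frac{32}{33}\,W(I,J).$$
If (b) holds, list $Q$ in an order starting with $c,x$, and split the transversals according to the first vertex of $Q$ that they contain. In the first class $c$ becomes decided, and in the other three both $c$ and $x$ do. Hence
$$Z_i(I,J)\le\frac13\left(\frac1\lambda+\frac{3}{\lambda\mu}\right)W(I,J)=\left(\frac3{11}+\frac8{11}\right)W(I,J)=W(I,J).$$
Taking $(I,J)=(I_i,J_i)$ and multiplying over $i$ gives $\prod_iZ_i(I_i,J_i)\le\Phi$.
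\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The second part was proved in Section~\ref{lower}. For the first, we claim that
$$\prod_iZ_{i,\beta}(C_i,\emptyset)\le(\beta/2)^{a},\qquad\text{where }a=\sum_i|C_i|,$$
holds for all sets $C_i\subseteq V\setminus V_i$. For complete sequences this is Lemma~\ref{not4} or Lemma~\ref{four}. For any other sequence, some $C_i$ avoids a two-element member of $\cH_i$. Applying~\eqref{edge} to this member and using downward induction on $a$, we get the bound $\frac2\beta(\beta/2)^{a+1}=(\beta/2)^a$. In particular, $\prod_iZ_{i,\beta}(\emptyset,\emptyset)\le1$.

Let $U_1,\dots,U_r$ be the sets from Lemma~\ref{typical}, and put
$$S_i=\sum_{v\in U_i}\frac{\beta^{-|M(v)|}}{s(v)}.$$
By Lemma~\ref{typical}(i), the sets $M(v)$ in this sum are minimal transversals of $\cH_i$, and vertices of $U_i$ with the same set are twins. Therefore $S_i\le Z_{i,\beta}(\emptyset,\emptyset)$, and so $\sum_i\log_\beta S_i\le0$. By Lemma~\ref{typical}(ii), some $v\in U_i$ has $|M(v)|=O(\log n)$, whence $n^{-O(1)}\le S_i\le n$. As $|U_i|=n/r+O(n/\log n)$, it follows that
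\begin{equation}\label{balance}
\sum_i|U_i|\log_\beta S_i=\frac nr\sum_i\log_\beta S_i+O(n)\le O(n).
\end{equation}
The concavity of the logarithm gives
$$\sum_{v\in U_i}\left(\log_\beta\frac n{s(v)}-|M(v)|\right)\le|U_i|\log_\beta\frac{nS_i}{|U_i|}=|U_i|\log_\beta S_i+O(n).$$
Each of the $O(n/\log n)$ vertices outside $\bigcup_iU_i$ has $\log_\beta(n/s(v))\le\log n$. Summing over $i$, and using~\eqref{balance} and Lemma~\ref{typical}(ii), we conclude that
$$\sum_{v\in V}\log_\beta\frac n{s(v)}\le D+O(n)=t_r(n)-e(G)+O(n).$$
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bo} B.~Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

\bibitem{Br} A.~E.~Brouwer, Some lotto numbers from an extension of Tur\'an's theorem, Report ZW 152, Mathematisch Centrum, Amsterdam, 1981.

\bibitem{Da} P.~Damaschke, Parameterized enumeration, transversals, and imperfect phylogeny reconstruction, \emph{Theoret. Comput. Sci.} 351 (2006), 337--350.

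\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{FGK} F.~V.~Fomin, F.~Grandoni and D.~Kratsch, A measure \& conquer approach for the analysis of exact algorithms, \emph{J. ACM} 56 (2009), Article 25.

\bibitem{Fu} Z.~F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity, \emph{J. Combin. Theory Ser. B} 115 (2015), 66--71.

\bibitem{PSS} K.~Popielarz, J.~Sahasrabudhe and R.~Snyder, A stability theorem for maximal $K_{r+1}$-free graphs, \emph{J. Combin. Theory Ser. B} 132 (2018), 236--257.

\bibitem{Tu} P.~Tur\'an, On an extremal problem in graph theory (in Hungarian), \emph{Mat. Fiz. Lapok} 48 (1941), 436--452.

\bibitem{TU} M.~Tyomkyn and A.~J.~Uzzell, Strong Tur\'an stability, \emph{Electron. J. Combin.} 22(3) (2015), Paper 3.9.

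\end{thebibliography}

\end{document}
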